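\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ppp}{\partial}
\newcommand{\OOO}{\Omega}
\newcommand{\ooo}{\overline}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\nuA}{\partial_{\nu_A}}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\WF}{\mathrm{WF}}
\allowdisplaybreaks

\title[Inverse parabolic problem with arbitrary initial data]
{Inverse parabolic problem with arbitrary initial data on negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of the zeroth-order coefficient of a parabolic equation with zero Neumann condition from the values of one solution on a small part of the boundary. The principal part is assumed to define a surface with geodesic boundary whose double is negatively curved or, more generally, Anosov. We prove uniqueness for every non-zero initial value in $L^2$ and every subboundary. If the initial value is unknown, the same measurement determines both the coefficient and the initial value, unless it is a finite sum of exponentials. The main step is a spectral theorem: any infinite set of eigenvalues, with the Cauchy data on a short arc of one unnormalized eigenfunction for each, determines the coefficient. On closed negatively curved manifolds of any dimension we obtain uniqueness for an explicit class of initial values.

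\noindent{\bf Key words.} inverse coefficient problem, parabolic equation, single measurement, passive measurement, Anosov flow, semiclassical measure

\noindent{\bf AMS subject classifications.} 35R30, 35K20, 58J50, 37D40
\end{abstract}

\section{Introduction}

Let $\OOO\subset\R^2$ be a bounded domain with smooth boundary and outward unit normal $\nu$. Let $(a_{ij})$ be a symmetric positive definite matrix with entries in $C^\infty(\ooo\OOO)$. We put
$$
Av=-\sum_{i,j=1}^2\ppp_i(a_{ij}\ppp_jv),\qquad
\nuA v=\sum_{i,j=1}^2a_{ij}\nu_i\ppp_jv,
$$
and $\DDD(A)=\{v\in H^2(\OOO);\ \nuA v=0\text{ on }\ppp\OOO\}$. All coefficients and initial values are real-valued. For $c_1,c_2\in C(\ooo\OOO)$, the operators $A_1=A-c_1$ and $A_2=A-c_2$ with domain $\DDD(A)$ are self-adjoint and have discrete spectra. For $\la\in\R$, let $P_\la$ and $Q_\la$ be the orthogonal projections onto $\ker(A_1-\la)$ and $\ker(A_2-\la)$.

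\medskip
\noindent{\bf Inverse problem.}
{\it Let $\gamma$ be a non-empty relatively open subset of $\ppp\OOO$ and let $T>0$. For $a,b\in L^2(\OOO)$, let $u$ and $v$ solve
\begin{align}
&\ppp_tu=-Au+c_1u\ \text{ in }\OOO,&&\nuA u=0\ \text{ on }\ppp\OOO,&&u(\cdot,0)=a,\label{u}\\
&\ppp_tv=-Av+c_2v\ \text{ in }\OOO,&&\nuA v=0\ \text{ on }\ppp\OOO,&&v(\cdot,0)=b\label{v}
\end{align}
for $t>0$. Does
\begin{equation}\label{data}
u=v\quad\text{on }\gamma\times(0,T)
\end{equation}
imply $c_1=c_2$ in $\OOO$?}

\medskip
In the classical form of the problem the initial value is known, so that $a=b$. If it is unknown, one speaks of a passive measurement.

When the state is known at a positive time and does not vanish, uniqueness and stability follow from the Carleman method of Bukhgeim and Klibanov \cite{BK}; see \cite{IY98}. Much less is known when the state is given at $t=0$. In one dimension the Gel'fand--Levitan theory applies (Suzuki and Murayama \cite{SM}). Klibanov \cite{Kl} treated the Laplacian with data on the whole boundary by passing to a hyperbolic equation. That method needs a pseudoconvex weight, and so it excludes trapped geodesics.

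Imanuvilov and Yamamoto \cite{IY} record the general question as open. They prove uniqueness for arbitrary $\gamma$, in the region connected to $\gamma$ through $\{a\ne0\}$, provided that
\begin{equation}\label{IYcond}
\sum_\la e^{\theta(\la)}\|P_\la a\|^2_{L^2(\OOO)}<\infty
\quad\text{for some $\theta$ with }\la^{-2/3}\theta(\la)\to\infty,
\end{equation}
or that the same holds for $Q_\la$. This hypothesis involves the unknown coefficient, and it forces $a\in\DDD(A_1^m)$ for all $m$. Even for $a\equiv1$ it fails as soon as $\nuA c_1\not\equiv0$.

For passive measurements we refer to Feizmohammadi \cite{Fe} in one dimension, and to Feizmohammadi and Krupchyk \cite{FK} on closed manifolds. The latter work is the closest to ours, and it covers Anosov surfaces. There the observation set must contain a point together with all the points farthest from it, and the data must contain all the eigenpairs of one of the operators except a sparse subsequence. The resulting uniqueness theorems for evolution equations are generic.

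Our purpose is to show that, when the geodesic flow is chaotic, no hypothesis is needed on either the initial value or the subboundary. Let $g$ be the Riemannian metric with matrix $(a_{ij})^{-1}$. Let $M$ be the double of $\ooo\OOO$, that is, the closed oriented surface made of two copies of $\ooo\OOO$ glued along $\ppp\OOO$ in boundary normal coordinates.

\medskip
\noindent{\bf Condition 1.} {\it The metric $g$ extends by reflection to a smooth metric on $M$ whose geodesic flow is Anosov, and $\nuA\det(a_{ij})=0$ on $\ppp\OOO$.}

\medskip
\noindent{\bf Examples.}

(i) The requirement on $g$ holds if $\ppp\OOO$ consists of geodesics and the curvature is negative in $\ooo\OOO$ and constant near $\ppp\OOO$.

(ii) Every $\OOO$ with at least two holes admits coefficients satisfying Condition 1. Indeed, it carries a metric of curvature $-1$ with geodesic boundary. By \cite{DM}, a diffeomorphism makes its area form a constant multiple of $dx$, and then $\det(a_{ij})$ is constant.

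(iii) Condition 1 persists under smooth perturbations of $(a_{ij})$ which are compactly supported in $\OOO$ and small in $C^2$.

\medskip
Under Condition 1 every boundary curve is a closed geodesic. Hence there is no strictly convex function, and the method of \cite{Kl} is not available. Our main results are the following.

\begin{theorem}\label{T1}
Assume Condition 1. Let $c_1,c_2\in C^\infty(\ooo\OOO)$, and let $a=b$ be any non-zero element of $L^2(\OOO)$. Then \eqref{data} implies $c_1=c_2$ in $\OOO$.
\end{theorem}

\begin{theorem}\label{T2}
Assume Condition 1. Let $c_1,c_2$ be H\"older continuous on $\ooo\OOO$, and let $a,b\in L^2(\OOO)$. Suppose that $a$ is not a finite sum of eigenfunctions of $A_1$. Then \eqref{data} implies $c_1=c_2$ and $a=b$ in $\OOO$.
\end{theorem}

The hypothesis on $a$ in Theorem \ref{T2} can be read from the data: it says that $t\mapsto u(\cdot,t)|_\gamma$ is not a finite sum of exponentials. Finite sums of eigenfunctions satisfy \eqref{IYcond}. So, under Condition 1, hypothesis \eqref{IYcond} can also be deleted from the theorem of \cite{IY} for H\"older coefficients. To our knowledge, Theorem \ref{T1} gives the first operators in dimension greater than one for which uniqueness holds for all non-zero initial values and all subboundaries.

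\begin{corollary}
Theorems \ref{T1} and \ref{T2} remain true in each of the following settings:
\begin{enumerate}
\item[(i)] the boundary condition is $u=v=0$, and the conormal derivatives are measured on $\gamma\times(0,T)$;
\item[(ii)] $-A$ is the Laplacian of a closed connected oriented Anosov surface, and the solutions are measured on $O\times(0,T)$, where $O$ is any non-empty open set;
\item[(iii)] $\ppp_t$ is replaced by $\ppp_t^2$, the initial velocities vanish, $a,b\in H^1(\OOO)$ and $T=\infty$.
\end{enumerate}
\end{corollary}

These results rest on an inverse spectral theorem. Here $\Delta$ is the Laplace--Beltrami operator, and the Cauchy data of a function on an arc are its values and its normal derivative there.

\begin{theorem}\label{T3}
Let $(M,g)$ be a closed connected oriented surface with Anosov geodesic flow, and let $\Gamma\subset M$ be a smooth open arc. For $0<\alpha<1$ and $R>0$ there is $\Lambda>0$ with the following property. Let $c_1,c_2\in L^\infty(M)$ satisfy $c_1-c_2\in C^\alpha(M)$ and
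$$
\|c_1\|_{L^\infty},\ \|c_2\|_{L^\infty}\le R,\qquad
\|c_1-c_2\|_{C^\alpha}\le R\,\|c_1-c_2\|_{L^\infty}.
$$
Suppose that, for one $\la\ge\Lambda$, there are non-zero $\phi,\psi\in H^2(M)$ with the same Cauchy data on $\Gamma$ such that
\begin{equation}\label{eig}
-\Delta\phi-c_1\phi=\la\phi,\qquad-\Delta\psi-c_2\psi=\la\psi.
\end{equation}
Then $c_1=c_2$. In particular, two different H\"older coefficients have such a pair $(\phi,\psi)$ for only finitely many $\la$.
\end{theorem}

Thus any infinite set of eigenpairs, however sparse, determines the coefficient, and no norming constants are needed. Within a bounded subset of a finite-dimensional space of H\"older functions, one eigenpair of high frequency suffices.

In higher dimensions we need a condition on the initial value, but it does not involve the unknown coefficient. Let $\Phi_t$ be the geodesic flow on the unit cosphere bundle $S^*M$. We regard the wave front set $\WF(a)$ as a subset of $S^*M$.

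\begin{theorem}\label{T4}
Let $(M,g)$ be a closed connected manifold of dimension $n\ge2$ with negative sectional curvature, and let $O\subset M$ be non-empty and open. Let $c_1,c_2\in C^\infty(M)$ and $a,b\in L^2(M)$, and suppose that $\bigcup_{t\in\R}\Phi_t(\WF(a))$ is dense in $S^*M$. If
$$
e^{t(\Delta+c_1)}a=e^{t(\Delta+c_2)}b\quad\text{in }O\times(0,T),
$$
then $c_1=c_2$ and $a=b$.
\end{theorem}

For example, $a$ may be the indicator function of any small geodesic ball. It may also be any function equal to $1+\mathrm{dist}(x,x_0)^{2m+1}$ near a point $x_0$, where $m\ge0$ is an integer.

\medskip
\noindent{\bf Remarks.}

(i) Finite sums must be excluded in Theorem \ref{T2}. Let $c_1$ be smooth, and let $\phi>0$ be the first eigenfunction of $A_1$, with eigenvalue $\la$. Take $0\le\theta\in C_c^\infty(\OOO)$ with $\theta\not\equiv0$, and put $\psi=\phi+\theta$ and $c_2=A\psi/\psi-\la$. Then $e^{-\la t}\phi$ and $e^{-\la t}\psi$ agree near $\ppp\OOO$, while $c_1\ne c_2$ by unique continuation.

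(ii) Theorems \ref{T2} and \ref{T3} fail in zero curvature. On the flat cylinder $S^1\times(0,1)$, carry out the construction in (i) in the second variable. Then multiply both solutions by one arbitrary solution of the heat equation on $S^1$.

(iii) The Euclidean Laplacian does not satisfy Condition 1, and we do not settle the inverse problem for general $(a_{ij})$. In the proof of Theorem \ref{T3}, the dimension matters only through Lemma \ref{L1} below. For progress towards its higher-dimensional analogue, see \cite{ADM,KM}.

\medskip
The idea of the proof is as follows. Along a geodesic which leaves $\Gamma$ and returns to it, the functions in \eqref{eig} acquire a relative phase $\frac1{2\sqrt\la}\int(c_1-c_2)$. They agree at both ends. So either this integral vanishes, or they carry asymptotically no mass near the geodesic. The second possibility is ruled out by a theorem of Dyatlov, Jin and Nonnenmacher \cite{DJN}, which extends \cite{DJ}.

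That theorem has already served in inverse problems as an observability inequality \cite{FK,LNOY}. Here we use its full phase-space form. The reduction of inverse problems to ray transforms through high-frequency solutions goes back to Guillemin and Kazhdan \cite{GK} and to Rakesh and Symes \cite{RS}. Semiclassical measures are used for this purpose in \cite{DKLS}, where the solutions can be chosen freely. In our problem they are dictated by the initial value.

The article has four sections. Section 2 contains the key lemmas, and Section 3 the proofs of the theorems. In Section 4 we prove the lemma which handles finite sums of eigenfunctions.

\section{Key lemmas}

In this section $(M,g)$ is closed and connected. It is an oriented Anosov surface or, in Lemma \ref{L3} only, possibly a negatively curved manifold of any dimension. Let $\Gamma\subset M$ be a smoothly embedded open disc of codimension one. A {\it chord} is a geodesic segment whose two endpoints lie on $\Gamma$ and which is transversal to $\Gamma$ at both of them. It may meet $\Gamma$ at other points as well.

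Let $X$ be the generator of $\Phi_t$ and let $\pi:S^*M\to M$ be the projection. Functions on $M$ are also regarded as functions on $S^*M$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(M)$, and we set
$$
L_h=-h^2\Delta-1,\qquad 0<h<1.
$$

We use the semiclassical calculus of \cite[Chapters 4, 5, 14]{Zw}. For $p\in C_c^\infty(T^*M)$, define $\Op(p)$ by a partition of unity and the standard quantization $p(x,hD)$ in each chart. Then $(\Op(p)w)(x)$ depends on $p$ only through $p(x,\cdot)$. Hence
\begin{equation}\label{left}
\Op(mp)=m\,\Op(p)\quad\text{if $m=m(x)$ and $p,\,mp\in C_c^\infty(T^*M)$}.
\end{equation}
Fix a real $\vartheta\in C_c^\infty(0,\infty)$ with $\vartheta(1)=1$. For real $\beta\in C^\infty(S^*M)$, put
$$
B[\beta]=\Op\big(\vartheta(|\xi|)\beta(x,\xi/|\xi|)\big),\qquad
D[\beta]=\Op\big(2|\xi|\vartheta(|\xi|)\beta(x,\xi/|\xi|)\big).
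$$
These operators are bounded on $L^2(M)$ uniformly in $h$. The Hamiltonian field of $|\xi|^2$ annihilates $|\xi|$ and acts as $2|\xi|X$ on functions homogeneous of degree zero. Therefore, in the operator norm,
\begin{equation}\label{comm}
[L_h,B[\beta]]=-ihD[X\beta]+O(h^2).
\end{equation}

Let $h=h_k\to0$. We omit the index $k$, and we call a sequence $w\in H^2(M)$ a {\it quasimode} if $\|w\|=O(1)$ and $\|L_hw\|=O(h^2)$. Every quasimode has a subsequence with a semiclassical measure $\mu$. This is a finite non-negative $\Phi_t$-invariant measure on $S^*M$ such that, for real $p\in C_c^\infty(T^*M)$,
\begin{equation}\label{meas}
\langle w,\Op(p)w\rangle\to\int p\,d\mu,\qquad\|\Op(p)w\|^2\to\int p^2\,d\mu.
\end{equation}

\begin{lemma}[{\cite[Theorem 2]{DJN}}]\label{L1}
Let $p\in C_c^\infty(T^*M)$ with $p|_{S^*M}\not\equiv0$. There are $C,h_0>0$ such that
$$
\|w\|\le C\|\Op(p)w\|+\frac{C\log(1/h)}{h}\|L_hw\|
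$$
for all $0<h<h_0$ and $w\in H^2(M)$.
\end{lemma}

Consequently, if the measure of a quasimode $w$ vanishes on a non-empty open subset of $S^*M$, then $\|w\|\to0$. The next lemma is the core of the paper.

\begin{lemma}\label{L2}
Let $z$ be a quasimode with zero Cauchy data on $\Gamma$.
\begin{enumerate}
\item[(i)] We have $\|z\|\to0$.
\item[(ii)] Suppose in addition that $\|h^{-2}L_hz-F\psi\|\to0$, where $F\in C(M)$ is real and $\psi$ is a quasimode with $\|\psi\|=1$. Then the integral of $F$ over every chord is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a Green formula. Let $U$ be a coordinate disc with $\Gamma\cap U=\{x_2=0\}$, and let $H$ be the indicator function of one of the two half discs. Let $\beta\in C^\infty(S^*M)$ be supported over $U$, with $X\beta=0$ near $\pi^{-1}(\Gamma)$. For any quasimode $w$ we have $B[\beta]w\in C_c^\infty(U)$. Since $z$ has zero Cauchy data, integration by parts in the half disc produces no boundary terms. By \eqref{left} and \eqref{comm},
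\begin{equation}\label{green}
\begin{split}
\langle HL_hz,B[\beta]w\rangle&=\langle Hz,L_hB[\beta]w\rangle\\
&=ih\langle z,D[HX\beta]w\rangle+O(h^2\|z\|).
\end{split}
\end{equation}
The same formula holds with $H\equiv1$ and arbitrary $\beta$.

Next we choose the symbols. Let $\rho_0\in S^*M$ lie over $\Gamma$, with its geodesic transversal to $\Gamma$. Choose a disc $U_0$ as above around $\pi(\rho_0)$. Let $H_0$ be the indicator function of the half disc which the geodesic enters. Take $\delta>0$ small, and then a small neighbourhood $W$ of $\rho_0$. For $\rho\in W$, the curve $\pi(\Phi_t\rho)$, $|t|\le3\delta$, stays in $U_0$ and crosses $\Gamma$ exactly once. The crossing time $t_0(\rho)$ is continuous in $\rho$, and $|t_0(\rho)|<\delta/2$.

Fix $0\le\eta\in C_c^\infty(W)$ with $\eta\not\equiv0$. For $\chi\in C_c^\infty(\R)$ put
$$
\beta_\chi=\int_\R\chi(t)\,\eta\circ\Phi_{-t}\,dt,\qquad\text{so that}\qquad X\beta_\chi=\beta_{\chi'}.
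$$
Let $\chi_0\in C_c^\infty(-2\delta,2\delta)$ be even, equal to $1$ on $[-\delta,\delta]$ and non-increasing on $[0,\infty)$. Then \eqref{green} applies to the pair $(H_0,\beta_{\chi_0})$, and
\begin{equation}\label{H0}
H_0X\beta_{\chi_0}=\beta_{\sigma_0},\qquad\text{where }\sigma_0=1_{\{t>0\}}\chi_0'.
\end{equation}

(i) It suffices to consider a subsequence along which $z$ has a measure $\mu_z$. Take $w=z$ in \eqref{green}. The left-hand side is $O(h^2)$, so $\langle z,D[\beta_{\sigma_0}]z\rangle=O(h)$. Hence $\int\beta_{\sigma_0}\,d\mu_z=0$. Since $\beta_{\sigma_0}\le0$ and $\beta_{\sigma_0}\not\equiv0$, the measure $\mu_z$ vanishes on a non-empty open set. Lemma \ref{L1} gives $\|z\|\to0$.

(ii) We may assume that $\psi$ has a measure $\mu$. By Lemma \ref{L1}, its support is all of $S^*M$. Let $\pi(\Phi_t\rho_0)$, $0\le t\le\ell$, be a chord. We repeat the construction above at its final point, and we let $H_1$ be the indicator function of the half disc from which the chord arrives. We decrease $\delta$ and $W$ so that they serve at both ends and $6\delta<\ell$. For $\rho\in W$, the crossing time near $\ell$ is a continuous function $t_1(\rho)$ with $|t_1(\rho)-\ell|<\delta/2$. Put
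$$
\chi_1(t)=\chi_0(t-\ell),\qquad\chi_2=1_{[0,\ell]}(1-\chi_0-\chi_1)\in C_c^\infty(0,\ell),
$$
and set $H_2\equiv1$ and $\beta_j=\beta_{\chi_j}\ge0$ for $j=0,1,2$. We have
$$
1_{\{t>0\}}\chi_0'+1_{\{t<\ell\}}\chi_1'+\chi_2'=0.
$$
So \eqref{H0} and its analogue at the final point give $\sum_jH_jX\beta_j=0$.

Now add the three identities \eqref{green} for the pairs $(H_j,\beta_j)$, with $w=\psi$. The terms of order $h$ cancel exactly, and the remainders are $o(h^2)$ by (i). Dividing by $h^2$, we obtain
\begin{equation}\label{sum}
\sum_{j=0}^2\langle H_jF\psi,B[\beta_j]\psi\rangle\to0.
\end{equation}

To compute this limit, note that the invariance of $\mu$ gives, for bounded Borel functions $G$,
\begin{equation}\label{inv}
\int G\beta_j\,d\mu=\int\eta(\rho)\int_\R\chi_j(t)G(\Phi_t\rho)\,dt\,d\mu(\rho).
\end{equation}
By \eqref{left} and \eqref{meas}, the measures $\psi\,\ooo{B[\beta_j]\psi}\,dV_g$ and $|B[\beta_j]\psi|^2dV_g$ converge weakly to $\pi_*(\beta_j\mu)$ and $\pi_*(\beta_j^2\mu)$. For $j=0,1$ these limits give no mass to $\Gamma$, as we see by taking $G=1_\Gamma$ in \eqref{inv}. By the Cauchy--Schwarz inequality, the contribution to the $j$-th term of \eqref{sum} from an $\ep$-neighbourhood of $\Gamma\cap\pi(\mathrm{supp}\,\beta_j)$ is, in the upper limit, $o(1)$ as $\ep\to0$. Outside this neighbourhood $H_jF$ is continuous on $\pi(\mathrm{supp}\,\beta_j)$. Therefore the $j$-th term tends to $\int H_jF\beta_j\,d\mu$, and the same is clear for $j=2$.

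For $\rho\in W$, the function $t\mapsto\sum_j\chi_j(t)H_j(\Phi_t\rho)$ is almost everywhere the indicator function of $(t_0(\rho),t_1(\rho))$. Thus \eqref{sum} and \eqref{inv} yield
$$
\int\eta(\rho)J(\rho)\,d\mu(\rho)=0,\qquad J(\rho):=\int_{t_0(\rho)}^{t_1(\rho)}F(\Phi_t\rho)\,dt.
$$
Here $J$ is continuous, $\eta\ge0$ is arbitrary, and $\rho_0\in\mathrm{supp}\,\mu$. Hence $J(\rho_0)=0$.
\end{proof}

\begin{lemma}\label{L3}
If $F\in C^\alpha(M)$ with $\alpha>0$ has zero integral over every chord, then $F=0$.
\end{lemma}

\begin{proof}
The geodesic flow is a mixing Anosov flow, so it has the specification property (\cite{Bo}, \cite[Section 18.3]{KH}). We use it in the following form. For each $\ep>0$ there is $T_\ep$ such that any three orbit segments can be $\ep$-shadowed in succession by one orbit, with transition times at most $T_\ep$.

Fix $\rho_0$ over $\Gamma$ and transversal to it. Take $\ep$ so small that every orbit passing within distance $\ep$ of $\rho_0$ crosses $\Gamma$ transversally within one unit of time. Let $\sigma$ be a closed geodesic of length $\ell$. We shadow the point $\rho_0$, then $\sigma$ traversed $m$ times, and then $\rho_0$ again. For large $m$ this produces a chord. Since $F$ has zero integral over it,
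$$
m\Big|\int_\sigma F\Big|\le Cm\ell\ep^\alpha+(2T_\ep+2)\|F\|_{L^\infty}.
$$
Divide by $m$, and let $m\to\infty$ and then $\ep\to0$. We obtain $\int_\sigma F=0$.

On an Anosov surface, and on a closed negatively curved manifold, a H\"older function with zero integral over every closed geodesic vanishes identically. This is the case of tensors of order zero in Guillarmou and Lefeuvre \cite[Theorem 5]{GL}; for smooth functions see \cite{GK,DS}. Hence $F=0$.
\end{proof}

For Theorem \ref{T1} we also have to treat finite sums of eigenfunctions. No geometric condition is needed here.

\begin{lemma}\label{L4}
Let $\OOO$ be the interior of a compact connected smooth Riemannian surface, whose boundary may be empty. Let $\gamma$ be a smooth open arc in $\ppp\OOO$ or in $\OOO$, and let $c_1,c_2\in C^\infty(\ooo\OOO)$. Let $\la_1,\dots,\la_N$ be distinct real numbers. Suppose that $\phi_k,\psi_k\in C^\infty(\ooo\OOO)$ are real, satisfy \eqref{eig} in $\OOO$ with $\la=\la_k$, and have the same Cauchy data on $\gamma$, for $1\le k\le N$. If
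$$
\sum_{k=1}^N\phi_k=\sum_{k=1}^N\psi_k\not\equiv0,
$$
then $c_1=c_2$ in $\OOO$.
\end{lemma}

When the sum has no zeros, this is essentially contained in \cite{IY}. The new point is to cross its zero set. The proof is given in Section 4.

\section{Proofs of Theorems 1--4}

The argument consists of four steps.

\medskip
\noindent{\bf First Step: proof of Theorem \ref{T3}.}

Suppose that no such $\Lambda$ exists. Then there is a sequence of examples $(c_1,c_2,\la,\phi,\psi)$ with $\la\to\infty$ and $\ep:=\|c_1-c_2\|_{L^\infty}>0$. Multiplying $\phi$ and $\psi$ by the same constant, we arrange that $\|\psi\|=1$. By the Arzel\`a--Ascoli theorem we may assume that
$$
\frac{c_1-c_2}{\ep}\to F\ \text{ uniformly},\qquad F\in C^\alpha(M),\qquad\|F\|_{L^\infty}=1.
$$
Put $h=\la^{-1/2}$ and $z=(\phi-\psi)/\ep$. Then $z$ has zero Cauchy data on $\Gamma$, and \eqref{eig} gives
\begin{equation}\label{zeq}
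L_h\psi=h^2c_2\psi,\qquad L_hz=h^2\Big(c_1z+\frac{c_1-c_2}{\ep}\psi\Big).
\end{equation}
Thus $\psi$ and $z/(1+\|z\|)$ are quasimodes. Applying Lemma \ref{L2}(i) to the latter, we get $\|z\|\to0$.

Now \eqref{zeq} shows that $z$ itself is a quasimode and that $\|h^{-2}L_hz-F\psi\|\to0$. By Lemma \ref{L2}(ii), $F$ has zero integral over every chord. Lemma \ref{L3} gives $F=0$, which contradicts $\|F\|_{L^\infty}=1$.

Finally, two fixed different H\"older coefficients satisfy the hypotheses for some $\alpha$ and $R$, and $-\Delta-c_1$ has finitely many eigenvalues below $\Lambda$. This proves the last assertion. $\blacksquare$

\medskip
\noindent{\bf Second Step: passage to spectral data on the double.}

Put $\kappa=\det(a_{ij})^{1/4}$. Then $dx=\kappa^2dV_g$ and $-Av=\kappa^{-2}\mathrm{div}_g(\kappa^2\nabla_gv)$. Hence
$$
\kappa A(\kappa^{-1}w)=-\Delta w+\frac{\Delta\kappa}{\kappa}\,w.
$$
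The operator $\nuA$ is a positive multiple of the normal derivative for $g$, and $\nuA\kappa=0$ by Condition 1. So multiplication by $\kappa$ preserves the Neumann condition. We replace $u,v,a,b$ by their products with $\kappa$, and $c_j$ by $c_j-\Delta\kappa/\kappa$. This changes neither $c_1-c_2$ nor the regularity of $c_j$. Thus we may assume that $A=-\Delta$, acting in $L^2(\OOO,dV_g)$. We may also assume that $\gamma$ is an arc.

The following argument is that of \cite[Section 3]{IY}, where $a=b$. The trace theorem and elliptic regularity give $\|P_\la a\|_{L^2(\gamma)}\le C(1+|\la|)\|a\|_{L^2(\OOO)}$, and similarly for $Q_\la b$. By Weyl's law, the series
$$
(u-v)(\cdot,t)|_\gamma=\sum_\la e^{-\la t}(P_\la a-Q_\la b)|_\gamma
$$
converges absolutely in $L^2(\gamma)$ for $\mathrm{Re}\,t>0$, and its sum is holomorphic there. By \eqref{data} the sum vanishes identically. If some coefficient were non-zero, we would take the smallest such $\la$, multiply by $e^{\la t}$, and reach a contradiction as $t\to\infty$. Hence
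\begin{equation}\label{spec}
P_\la a\text{ and }Q_\la b\text{ have the same Cauchy data on }\gamma\text{ for every }\la\in\R.
\end{equation}
An eigenfunction with zero Cauchy data on $\gamma$ vanishes, by unique continuation \cite[Section 17.2]{H}. Therefore
$$
E:=\{\la;\ P_\la a\ne0\}=\{\la;\ Q_\la b\ne0\},
$$
and $E$ is exactly the set of exponents which appear in the measurement.

Extend $c_1$, $c_2$, $P_\la a$ and $Q_\la b$ to $M$ by even reflection. The extended coefficients are H\"older continuous. By the Neumann condition, the extended eigenfunctions lie in $H^2(M)$ and satisfy \eqref{eig} on $M$. They have the same Cauchy data on the arc $\Gamma=\gamma$.

\medskip
\noindent{\bf Third Step: proofs of Theorems \ref{T1} and \ref{T2} and of the Corollary.}

Suppose that $E$ is infinite. Then Theorem \ref{T3} gives $c_1=c_2$. Now $P_\la a-Q_\la b$ solves an elliptic equation and has zero Cauchy data on $\gamma$, so it vanishes for every $\la$. Summing over $\la$, we obtain $a=b$. This proves Theorem \ref{T2}, and also Theorem \ref{T1} when $E$ is infinite.

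In the remaining case of Theorem \ref{T1}, $E=\{\la_1,\dots,\la_N\}$ with $N\ge1$. The functions $\phi_k=P_{\la_k}a$ and $\psi_k=Q_{\la_k}a$ are smooth on $\ooo\OOO$, and both families have the sum $a\not\equiv0$. By \eqref{spec} and Lemma \ref{L4}, $c_1=c_2$. This proves Theorem \ref{T1}.

For part (i) of the Corollary, we apply the Second Step to the normal derivatives and extend the eigenfunctions by odd reflection. For part (ii) no reflection is needed, and we take any arc in $O$. For part (iii), the Laplace transforms in time of the two solutions are $s(s^2+A_1)^{-1}a$ and $s(s^2+A_2)^{-1}b$ for large $s$. Hence the meromorphic functions $(\zeta+A_1)^{-1}a|_\gamma$ and $(\zeta+A_2)^{-1}b|_\gamma$ coincide, and their residues give \eqref{spec}. In all three cases the rest of the proof is unchanged. $\blacksquare$

\medskip
\noindent{\bf Fourth Step: proof of Theorem \ref{T4}.}

Subtracting the same constant from $c_1$ and $c_2$, we may assume that both operators $A_j=-\Delta-c_j$ are positive. Put $f=c_1-c_2$, $S_j=A_j^{1/2}$ and $U_j(t)=e^{-itS_j}$. As in the Second Step, $P_\la a=Q_\la b$ in $O$ for every $\la$. Therefore $w_1(t)=U_1(t)a$ and $w_2(t)=U_2(t)b$ agree in $O$ for every $t\in\R$.

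We use three standard facts \cite{Ta}. The operator $S_j$ is a classical pseudodifferential operator with principal symbol $|\xi|$. The group $U_j(t)$ transports wave front sets by $\Phi_t$. Conjugation by $U_j(t)$ composes principal symbols with the flow (Egorov's theorem).

From $(S_2-S_1)S_2+S_1(S_2-S_1)=f$ we see that $S_2-S_1$ has order $-1$ and principal symbol $f/(2|\xi|)$. The operator $V(t)=U_2(-t)U_1(t)$ satisfies
$$
V'(t)=iK(t)V(t),\qquad V(0)=I,\qquad K(t):=U_2(-t)(S_2-S_1)U_2(t).
$$
We integrate this equation and iterate. The $k$-th term is a pseudodifferential operator of order $-k$, and the remainder after it gains $k+1$ derivatives on every Sobolev space. Hence $V(t)-I$ is a pseudodifferential operator of order $-1$. Its principal symbol at $\rho\in S^*M$ is $\frac i2\int_0^tf(\Phi_s\rho)\,ds$.

Fix $\ell>0$, and let $\mathcal B$ be the open set of $\rho\in S^*M$ such that
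$$
\pi(\rho)\in O,\qquad\pi(\Phi_\ell\rho)\in O,\qquad\int_0^\ell f(\Phi_s\rho)\,ds\ne0.
$$
Let $\rho\in\mathcal B$ and $t\in\R$. We have
$$
(V(\ell)-I)w_1(t)=U_2(-\ell)\big(w_1(t+\ell)-w_2(t+\ell)\big)-\big(w_1(t)-w_2(t)\big).
$$
Since $w_1=w_2$ in $O$, the point $\rho$ is outside the wave front sets of both terms on the right. As $V(\ell)-I$ is elliptic at $\rho$, it follows that $\rho\notin\WF(w_1(t))=\Phi_t(\WF(a))$.

Thus the open set $\mathcal B$ misses a dense set, and so it is empty. Since $\ell$ is arbitrary, $f$ has zero integral over every chord of a small disc $\Gamma\subset O$. Lemma \ref{L3} gives $c_1=c_2$. Then $a=b$ as in the Third Step.

It remains to check the examples given after Theorem \ref{T4}. In both, the flow-out of $\WF(a)$ contains all geodesics through one point $x_0$. These geodesics are dense in $S^*M$. To see this, take a unit vector at a point $x$ of the universal cover. Let $x_j$ be a lift of $x_0$ within distance $\mathrm{diam}\,M$ of the point at time $j$ on its geodesic. By comparison with the Euclidean plane, the directions from $x$ to $x_j$ converge to the given vector. $\blacksquare$

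\section{Appendix: Proof of Lemma \ref{L4}}

Put $A_j=-\Delta-c_j$, $f=c_1-c_2$ and $a=\sum_k\phi_k=\sum_k\psi_k$. For integers $p\ge0$ set
$$
a_p=A_2^pa=\sum_k\la_k^p\psi_k,\qquad Y_p=A_1^pa-A_2^pa=\sum_k\la_k^p(\phi_k-\psi_k).
$$
Every $Y_p$ has zero Cauchy data on $\gamma$. Since $A_1-A_2=-f$, we have
\begin{equation}\label{rec}
Y_0=0,\qquad Y_1=-fa,\qquad A_1Y_p=Y_{p+1}+fa_p,
\end{equation}
and
\begin{equation}\label{expl}
Y_{q+1}=-\sum_{j=0}^qA_1^j\big(fA_2^{q-j}a\big).
\end{equation}
Dividing $\la^p$ by $\prod_k(\la-\la_k)$ shows that each $Y_p$ is a linear combination of $Y_1,\dots,Y_{N-1}$ with constant coefficients.

The function $a$ cannot vanish to infinite order at a point of $\OOO$, nor along an arc of $\ppp\OOO$. Otherwise all the $a_p$ would do so, and hence all the $\psi_k$, because the Vandermonde matrix is invertible. Unique continuation \cite[Section 17.2]{H} would then give $a\equiv0$. In particular $\{a\ne0\}$ is dense, and it suffices to prove $Y_1=0$.

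This is immediate if $N=1$. Let $N\ge2$ and put $Y=(Y_1,\dots,Y_{N-1})$. Where $a\ne0$, \eqref{rec} gives
\begin{equation}\label{sys}
|\Delta Y_p|\le C\Big(|Y_p|+|Y_{p+1}|+\Big|\frac{a_p}{a}\Big|\,|Y_1|\Big),\qquad1\le p\le N-1.
\end{equation}

\medskip
\noindent{\bf Claim.} {\it Let $S$ be a smooth open arc in $\OOO$ or in $\ppp\OOO$ on which $Y$ has zero Cauchy data. Fix a side of $S$ which lies in $\OOO$. Then $Y=0$ on that side in a neighbourhood of some point of $S$.}

\medskip
We use normal coordinates near $S$, with $0\le r<1$ the distance to $S$ on the chosen side. Let $m$ be the least integer with $\ppp_r^ma\not\equiv0$ on $S$. After shrinking $S$ and its neighbourhood, we have $a=r^m\tilde a$ with $\tilde a$ smooth and nowhere zero. For every integer $k$ and every smooth $w$,
\begin{equation}\label{ind}
A_j(r^kw)=-k(k-1)r^{k-2}w+r^{k-1}\tilde w\quad\text{with $\tilde w$ smooth}.
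\end{equation}
Therefore
\begin{equation}\label{ratio}
|a_p/a|\le Cr^{-2p},\qquad1\le p\le N-1.
\end{equation}

We first show that $f$ vanishes to infinite order on $S$. If not, write $f=r^l\tilde f$ with $\tilde f$ smooth and $\tilde f|_S\not\equiv0$. Write $l+m=2q+e$ with $e\in\{0,1\}$. By \eqref{expl} and \eqref{ind},
$$
Y_{q+1}=(-1)^{q+1}\tilde f\tilde a\sum_{j=0}^q\ppp_r^{2j}\big(r^l\,\ppp_r^{2(q-j)}r^m\big)+O(r^{e+1}).
$$
Each term of the sum is a non-negative multiple of $r^e$, and the term $j=q$ is a positive multiple. Since $e\le1$, this contradicts the vanishing of the Cauchy data of $Y_{q+1}$. So $f$ vanishes to infinite order on $S$. By \eqref{expl}, so does every $Y_p$.

Next we derive a Carleman estimate with a weight which is singular on $S$. For weights of this kind, see Mazzeo \cite{Ma}. Fix $x_0\in S$ and an isothermal coordinate $\zeta$ near $x_0$, after extending the surface across its boundary if necessary. Let $\Delta_0=4\ppp_\zeta\ppp_{\bar\zeta}$. For smooth real $\Psi$ and smooth compactly supported $w$, the classical inequality of Carleman reads
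\begin{equation}\label{dbar}
\int(\Delta_0\Psi)|w|^2e^{2\Psi}\le2\int|\ppp_{\bar\zeta}w|^2e^{2\Psi}.
\end{equation}
Indeed, $\mathcal T=\ppp_{\bar\zeta}-\ppp_{\bar\zeta}\Psi$ satisfies $[\mathcal T^*,\mathcal T]=\frac12\Delta_0\Psi$, and we apply this to $e^\Psi w$. By complex conjugation, \eqref{dbar} also holds with $\ppp_\zeta$ on the right.

Choose a small closed disc which touches $S$ at $x_0$ and otherwise lies on the opposite side of $S$. Let $\zeta_*$ be its centre, and put $d=-\log|\zeta-\zeta_*|$. On $\{r\ge0\}$ the function $d$ is harmonic and has a strict maximum at $x_0$. Near $x_0$ we have $\Delta_0(-\log r)\ge c\,r^{-2}$ with $c>0$.

Apply \eqref{dbar} to $w$, with $\ppp_\zeta$ and $\Psi=sd-(\tau+1)\log r$. Then apply it to $\ppp_\zeta w$, with $\Psi=sd-\tau\log r$. In the norm of $L^2(\{r>0\})$ we obtain
\begin{equation}\label{carl}
\tau\|r^{-\tau-2}e^{sd}w\|\le C\|r^{-\tau}e^{sd}\Delta w\|,\qquad s\ge0,\ \tau\ge1,
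\end{equation}
with $C$ independent of $s$ and $\tau$. By cutting off near $r=0$, this estimate extends to all smooth $w$ which are supported near $x_0$ and vanish to infinite order on $S$.

Let $\theta$ be a smooth cut-off function supported near $x_0$ and equal to $1$ in a smaller neighbourhood. There is $\ep>0$ such that $d\le d(x_0)-\ep$ on $\mathrm{supp}\,\nabla\theta\cap\{r\ge0\}$. For $\tau>2N$ put
$$
I_p=\|r^{2p-2-\tau}e^{sd}\theta Y_p\|,\qquad I=\sum_{p=1}^{N-1}I_p<\infty.
$$
Apply \eqref{carl} to $\theta Y_p$ with $\tau-2p$ in place of $\tau$, and use \eqref{sys} and \eqref{ratio}. The three terms in \eqref{sys} contribute at most $CI_p$, $CI_{p+1}$ and $CI_1$. For $p=N-1$ the second contribution is at most $CI$ instead, because $|Y_N|\le C|Y|$ and $r<1$. The commutator $[\Delta,\theta]Y_p$ vanishes to infinite order on $S$ and is supported in $\mathrm{supp}\,\nabla\theta$. Summing over $p$, we get
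$$
(\tau-2N)I\le CI+C_\tau e^{s(d(x_0)-\ep)},
$$
with $C$ independent of $s$ and $\tau$, and $C_\tau$ independent of $s$. Fix $\tau$ large enough to absorb $CI$, and let $s\to\infty$. It follows that $\theta Y=0$ where $r>0$ and $d>d(x_0)-\ep/2$. This proves the Claim.

\medskip
Let $Z$ be the open set of points of $\OOO$ near which $Y$ vanishes identically. The Claim with $S=\gamma$ shows that $Z\ne\emptyset$. Suppose that $Z\ne\OOO$. Then $\Sigma=\ppp Z\cap\OOO$ is non-empty. Let $x_0\in\Sigma$ be a point at which the order of vanishing of $a$ is smallest, and let $m$ be this order.

If $m=0$, then \eqref{sys} gives $|\Delta Y|\le C|Y|$ in a small disc around $x_0$. This disc meets $Z$, so $Y=0$ there by unique continuation. Hence $x_0\in Z$, which is impossible.

If $m\ge1$, some coordinate derivative $\omega$ of $a$ of order $m-1$ has $\nabla\omega(x_0)\ne0$. By the minimality of $m$, we have $\omega=0$ on $\Sigma$ near $x_0$. The smooth arc $S=\{\omega=0\}$ divides a small neighbourhood of $x_0$ into two connected parts $D^+$ and $D^-$. Neither part meets $\ppp Z$, so each is contained in $Z$ or disjoint from it. Since $x_0\in\ppp Z$, one of them, say $D^-$, lies in $Z$. Then $Y$ has zero Cauchy data on $S$, and the Claim shows that $D^+$ meets $Z$. So $D^+\subset Z$ as well. By continuity $Y=0$ near $x_0$, which is again impossible.

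Therefore $Z=\OOO$. Thus $fa=-Y_1=0$, and $c_1=c_2$ in $\OOO$. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{ADM} J. Athreya, S. Dyatlov and N. Miller, Semiclassical measures for complex hyperbolic quotients, arXiv:2402.06477.

\bibitem{Bo} R. Bowen, Periodic orbits for hyperbolic flows, Amer. J. Math. {\bf 94} (1972), 1--30.

\bibitem{BK} A.L. Bukhgeim and M.V. Klibanov, Global uniqueness of a class of multidimensional inverse problems, Soviet Math. Dokl. {\bf 24} (1981), 244--247.

\bibitem{DM} B. Dacorogna and J. Moser, On a partial differential equation involving the Jacobian determinant, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 7} (1990), 1--26.

\bibitem{DS} N.S. Dairbekov and V.A. Sharafutdinov, Some problems of integral geometry on Anosov manifolds, Ergodic Theory Dynam. Systems {\bf 23} (2003), 59--74.

\bibitem{DKLS} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas and M. Salo, The Calder\'on problem in transversally anisotropic geometries, J. Eur. Math. Soc. {\bf 18} (2016), 2579--2626.

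\bibitem{DJ} S. Dyatlov and L. Jin, Semiclassical measures on hyperbolic surfaces have full support, Acta Math. {\bf 220} (2018), 297--339.

\bibitem{DJN} S. Dyatlov, L. Jin and S. Nonnenmacher, Control of eigenfunctions on surfaces of variable curvature, J. Amer. Math. Soc. {\bf 35} (2022), 361--465.

\bibitem{Fe} A. Feizmohammadi, Reconstruction of 1-D evolution equations and their initial data from one passive measurement, arXiv:2501.10590.

\bibitem{FK} A. Feizmohammadi and K. Krupchyk, Inverse spectral problems with sparse data and applications to passive imaging on manifolds, arXiv:2507.22723.

\bibitem{GL} C. Guillarmou and T. Lefeuvre, The marked length spectrum of Anosov manifolds, Ann. of Math. {\bf 190} (2019), 321--344.

\bibitem{GK} V. Guillemin and D. Kazhdan, Some inverse spectral results for negatively curved 2-manifolds, Topology {\bf 19} (1980), 301--312.

\bibitem{H} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, Berlin, 1985.

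\bibitem{IY98} O.Y. Imanuvilov and M. Yamamoto, Lipschitz stability in inverse parabolic problems by the Carleman estimate, Inverse Problems {\bf 14} (1998), 1229--1245.

\bibitem{IY} O.Y. Imanuvilov and M. Yamamoto, Inverse parabolic problem with initial data by a single measurement, arXiv:2305.04901.

\bibitem{KH} A. Katok and B. Hasselblatt, Introduction to the Modern Theory of Dynamical Systems, Cambridge University Press, Cambridge, 1995.

\bibitem{KM} E. Kim and N. Miller, Semiclassical measures on hyperbolic manifolds, arXiv:2503.01528.

\bibitem{Kl} M.V. Klibanov, Inverse problems and Carleman estimates, Inverse Problems {\bf 8} (1992), 575--596.

\bibitem{LNOY} M. Lassas, M. Nursultanov, L. Oksanen and L. Ylinen, Disjoint data inverse problem on manifolds with quantum chaos bounds, arXiv:2303.13342.

\bibitem{Ma} R. Mazzeo, Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds, Amer. J. Math. {\bf 113} (1991), 25--45.

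\bibitem{RS} Rakesh and W.W. Symes, Uniqueness for an inverse problem for the wave equation, Comm. Partial Differential Equations {\bf 13} (1988), 87--96.

\bibitem{SM} T. Suzuki and R. Murayama, A uniqueness theorem in an identification problem for coefficients of parabolic equations, Proc. Japan Acad. Ser. A {\bf 56} (1980), 259--263.

\bibitem{Ta} M.E. Taylor, Pseudodifferential Operators, Princeton University Press, Princeton, 1981.

\bibitem{Zw} M. Zworski, Semiclassical Analysis, American Mathematical Society, Providence, 2012.

\end{thebibliography}

\end{document}
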